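\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}[1]{\par\nopagebreak\hfill$\square$ (\ref{#1})\par\medskip}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large\bf $L(\R)$ absoluteness and remarkable cardinals:\\[2pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of Schindler's theorem that $L(\R)$ absoluteness under
proper forcings is equiconsistent with a remarkable cardinal. The lower bound
uses three textbook posets: a collapse, the specialization of a tree, and almost
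disjoint coding. It needs no covering lemma, no fine structure, no reshaping, and
no coding along trees.
\end{abstract}

\section{Introduction.}

Neeman and Zapletal \cite{NZ1,NZ2} proved from large cardinals that proper forcing
can neither change the theory of $L(\R)$ nor move a ground model set of ordinals
into $L(\R)$. Schindler \cite{S} found the exact consistency strength of these
conclusions, and introduced remarkable cardinals for the purpose. The hard part is
the lower bound, where a failure of remarkability has to be turned into a proper
forcing that codes a given set by a real. How much coding machinery does this take?
We shall see that the classical posets suffice as they stand. First we recall the
principles in question.

\begin{defn}\label{principles}
Let $H$ range over the filters generic over $V$ for proper posets.

(a) $L(\R)$ is {\em absolute under proper forcings} if for all $H$, all formulae
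$\varphi$ and all reals $\vec x\in V$,
$$L(\R^V)\models\varphi(\vec x)\iff L(\R^{V[H]})\models\varphi(\vec x).$$

(b) The {\em embedding theorem} holds for proper forcings if the same is true with
ordinals allowed as further parameters.

(c) The {\em anti coding theorem} holds for proper forcings if for all $H$ and all
sets of ordinals $A\in V$, we have $A\in L(\R^V)\iff A\in L(\R^{V[H]})$.
\end{defn}

The main result, \ref{main}, is that each of these is equiconsistent with a
remarkable cardinal. For (c) a proviso is needed which is missing from
\cite[Corollary 4.6]{S}. Taken literally, (c) is true in $L$, and so has no large
cardinal strength. We add the hypothesis $V\neq L(\R)$, which just says that some
set of ordinals is not coded already. Our model for (c) satisfies this hypothesis.

We know of two earlier proofs of the lower bound. The one in \cite{S} splits into
cases on $0^\sharp$, uses the covering lemma to code $H_{\omega_2}$ by a subset of
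$\omega_1$, shows by an argument of \cite{ShSt} that reshaping this set is proper,
and then codes by a real. The closest to ours is that of Neeman and Norwood
\cite{NN}, who need absoluteness only for posets of the form $\sigma$-closed $*$
c.c.c. They extend the method of coding along branchless trees, which goes back to
Kunen and to Harrington and Shelah \cite{HS}, to trees with uncountable levels.
(This account follows their own summary of the method.)

The plan of collapsing and then using a branchless tree is thus theirs, and we also
obtain their sharper conclusion. Collapsing and specializing in order to certify a
fact about $L$ is familiar, too, from the lower bound for the bounded proper forcing
axiom \cite{GS}. The simplification is that nothing has to be coded along the tree.
We take the tree of {\em all} countable attempts to show that a certain ordinal is
singular in $L$, and specialize it in the ordinary way. The specializing function is
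essentially a function on reals, so one almost disjoint coding makes it available to
an inner model of some $L[x]$. This inner model must compute $\omega_1$ correctly,
as it would otherwise see an uncountable chain in a special tree. No new poset has
to be shown proper or c.c.c.

Sections 1--3 follow known lines, and are included to make the proof complete. The
one shortcut there is in \ref{anticoding}, where a counting argument replaces the
second use of properness in \cite{S}. The new argument is in Section 4.

\section{Preliminaries.}

Reals are elements of $2^\omega$, and $\HC=H_{\omega_1}$. The theory $ZFC^-$ is $ZFC$
without power set, formulated with collection and the well-ordering principle. If
$\theta>\omega$ is regular in $L$, then $L_\theta=H_\theta^L$, and
$L_\theta[g]=H_\theta^{L[g]}$ for $g$ generic over $L$ for a poset in $L_\theta$.
Besides the basics of forcing and constructibility we use the following facts, for
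which see \cite[Chapters 15, 16, 26, 31]{J}.

\begin{itemize}
\item[(F1)] If $k$ is $Q$-generic over $L$ and $U\subset L[k]$ is an inner model of
$ZFC$, then $L[k]$ is a generic extension of $U$ by a poset of size at most
$(2^{|Q|})^L$.
\item[(F2)] If $\lambda$ is an uncountable cardinal, then every poset of size
$\le\lambda$ which makes $\lambda$ countable is forcing equivalent to
$\Col(\omega,\lambda)$.
\item[(F3)] If $\kappa$ is inaccessible, then $\Col(\omega,{<}\kappa)$ is weakly
homogeneous, has the $\kappa$-c.c., and makes $\kappa$ into $\omega_1$.
\item[(F4)] $P$ is proper iff for all large enough regular $\theta$, all countable
$X\prec H_\theta$ with $P\in X$, and all $p\in P\cap X$, some $q\le p$ forces that the
generic filter meets $D\cap X$ for each dense $D\in X$. Proper posets preserve
$\omega_1$. Posets of the form $\sigma$-closed $*$ c.c.c.\ are proper.
\end{itemize}

The next two lemmata are classical. The second is from \cite{BMR}.

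\begin{lemma}\label{emb}
Let $W$ be a transitive model of $ZFC^-$, and let ${\cal M},{\cal N}\in W$ be
structures for the same language, with ${\cal M}$ and the language countable in $W$.
If a larger universe contains an elementary embedding ${\cal M}\to{\cal N}$, then so
does $W$.
\end{lemma}

\pf In $W$, enumerate ${\cal M}$ as $(e_i: i<\omega)$ and form the tree of finite
sequences $(b_i: i<n)$ which satisfy in ${\cal N}$ the same formulae as $(e_i:i<n)$
does in ${\cal M}$. Its infinite branches correspond to the elementary embeddings. If
it has none in $W$, then it has a rank function in $W$, and so it has none anywhere.
\done{emb}

\begin{lemma}\label{special}
Let $T$ be a tree without uncountable chains. The finite partial functions
$T\to\omega$ which are injective on chains form a c.c.c.\ poset under reverse
inclusion. It adds a total function $f\colon T\to\omega$ which is injective on chains.
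\end{lemma}

\pf Suppose $\{p_i:i<\omega_1\}$ is an antichain. We may assume that the domains form
a $\Delta$-system, that the $p_i$ agree on the root, and that the rest of
${\rm dom}(p_i)$ is $\{t^i_k:k<n\}$ for a fixed $n$. For $i\ne j$, some $t^i_k$ is then
comparable with some $t^j_l$. Let $U$ be a uniform ultrafilter on $\omega_1$. There
are $k,l$ and an uncountable set $I$ such that
$Y_i=\{j: t^i_k\text{ is comparable with }t^j_l\}\in U$ for all $i\in I$. Let
$i,i'\in I$. As $Y_i\cap Y_{i'}$ is uncountable and each node has countably many
predecessors, some $t^j_l$ lies above both $t^i_k$ and $t^{i'}_k$. So
$\{t^i_k:i\in I\}$ is an uncountable chain, a contradiction. Totality of $f$ follows
by density.
\done{special}

\section{Remarkable cardinals.}

We start from the original definition in \cite{S}.

\begin{defn}\label{remarkable}
A cardinal $\kappa$ is {\em remarkable} if for each regular $\theta>\kappa$ there are
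countable transitive sets $M,N$ and elementary maps $\pi\colon M\to H_\theta$ and
$\sigma\colon M\to N$ with these properties: $\sigma$ has a critical point
$\bar\kappa$, and $\pi(\bar\kappa)=\kappa$; the ordinal $\rho=M\cap OR$ is a regular
cardinal of $N$; $M=H_\rho^N$; and $\sigma(\bar\kappa)>\rho$.
\end{defn}

Both halves of the proof will go through the following version for $L$ of Schindler's
characterization by generic embeddings (cf.\ \cite{S,CG}).

\begin{defn}\label{maps}
Let $\theta>\kappa$ be regular in $L$, and let $a\in L_\theta$. A
{\em $(\kappa,\theta,a)$-map} is an elementary $j\colon L_\beta\to L_\theta$ such that
$\beta<\kappa$ is regular in $L$, $j$ sends its critical point to $\kappa$, and
$a\in{\rm ran}(j)$. By $(*)_\kappa$ we denote the statement that for all such
$\theta,a$ there is $\beta<\kappa$ such that $\Col(\omega,\beta)$ forces the existence
of a $(\kappa,\theta,a)$-map with domain $L_\beta$.
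\end{defn}

The requirements on $j$ can be expressed by adding constants for $a$, for $\kappa$, and
for the ordinals below the critical point. So \ref{emb} applies. Let $W\supset L$ be a
model of $ZFC$ and let $g$ be $\Col(\omega,\beta)$-generic over $W$. Then $W[g]$ has a
$(\kappa,\theta,a)$-map with domain $L_\beta$ iff $L[g]$ has one. If $\beta$ is
countable in $W$, this holds iff $W$ has one. In particular, $(*)_\kappa$ and each of
its instances is absolute between $L$, $V$ and their generic extensions.

\begin{lemma}\label{rem-star}
If $\kappa$ is remarkable, then $(*)_\kappa$ holds.
\end{lemma}

\pf Suppose not. Take a regular $\chi$ so large that $H_\chi$ contains a
counterexample. Then $H_\chi\models\neg(*)_\kappa$. Let $\pi\colon M\to H_\chi$,
$\sigma\colon M\to N$, $\bar\kappa$ and $\rho$ be as in \ref{remarkable}. Pick
$(\theta,a)\in M$ which is a counterexample to $(*)_{\bar\kappa}$ in $M$. Then
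$(\sigma(\theta),\sigma(a))$ is a counterexample to $(*)_{\sigma(\bar\kappa)}$ in $N$.

Now $\theta<\rho<\sigma(\bar\kappa)$. Moreover $\theta$ is regular in $L^N$, since it is
regular in $L^M=L_\rho$ and $\rho$ is a cardinal of $N$. By \ref{emb} and the existence of
$\sigma\res L_\theta$, every $\Col(\omega,\theta)$-generic extension of $N$ contains a
$(\sigma(\bar\kappa),\sigma(\theta),\sigma(a))$-map with domain $L_\theta$. As $N$ is
countable, the existence of such a map is forced over $N$. This is a contradiction.
\done{rem-star}

\begin{lemma}\label{star-rem}
If $(*)_\kappa$ holds, then $\kappa$ is inaccessible and remarkable in $L$.
\end{lemma}

\pf We may work in $L$. Let $\theta>\kappa$ be regular, and let
$j\colon L_\beta\to L_\theta$ be a $(\kappa,\theta,\emptyset)$-map in a
$\Col(\omega,\beta)$-generic extension. Its critical point $\alpha>\omega$ is regular in
$L_\beta$, because a cofinal map from a smaller ordinal into $\alpha$ would be fixed by
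$j$. If $\alpha=\mu^+$ in $L_\beta$, then $\kappa=\mu^+$, although $\beta$ is a cardinal
with $\mu<\beta<\kappa$. So $\alpha$ is a regular limit cardinal in $L_\beta$, and
$\kappa$ is inaccessible.

Take an elementary $k\colon K\to L_{\theta^+}$ with $K$ countable and transitive and
$k(\bar\beta,\bar\kappa,\bar\theta)=(\beta,\kappa,\theta)$. There is a
$\Col(\omega,\bar\beta)$-generic filter over $K$. The resulting extension contains an
elementary $\sigma\colon L_{\bar\beta}\to L_{\bar\theta}$ which sends its critical point
to $\bar\kappa>\bar\beta$. Also $\bar\beta$ is regular in $L_{\bar\theta}$, and
$L_{\bar\beta}$ is the $H_{\bar\beta}$ of $L_{\bar\theta}$. So $M=L_{\bar\beta}$,
$N=L_{\bar\theta}$, $\sigma$ and $\pi=k\circ\sigma$ are as \ref{remarkable} demands.
\done{star-rem}

\section{Absoluteness in the Levy collapse.}

Throughout this section we assume $(*)_\kappa$, and $G$ is
$\Col(\omega,{<}\kappa)$-generic over $L$. A {\em small extension} is a generic
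extension of $L$ by a poset of size $<\kappa$ in $L$. Note that $\kappa$ stays
inaccessible in it. Call a $ZFC$ model $W\supset L$ a {\em Solovay model} if
$\omega_1^W=\kappa$ and each real of $W$ lies in a small extension $L[k]$ with $k\in W$.
The first lemma and the idea of its proof are from \cite{S}.

\begin{lemma}\label{capture}
If $P\in L[G]$ is proper and $H$ is $P$-generic over $L[G]$, then $L[G][H]$ is a Solovay
model. In particular, $L[G]$ is one.
\end{lemma}

\pf By (F3) and (F4), $\kappa=\omega_1^{L[G][H]}$. Work in $L[G]$. Given $p\in P$ and a
nice name $\dot x$ for a real, we find $q\le p$ forcing $\dot x$ into a small extension.

Let $\theta$ be a large regular cardinal, and let $a\in L_\theta$ be a
$\Col(\omega,{<}\kappa)$-name for $(P,p,\dot x)$. Since all $\beta<\kappa$ are countable,
there is a $(\kappa,\theta,a)$-map $j\colon L_\beta\to L_\theta$ in $L[G]$. Let $\alpha$
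be its critical point and $g=G\cap\Col(\omega,{<}\alpha)$. As $j$ fixes $g$ pointwise,
it lifts to an elementary
$$j\colon L_\beta[g]\to L_\theta[G]=H_\theta.$$
The range $X$ is countable and contains $P,p,\dot x$. Let $j(\bar P,\dot y)=(P,\dot x)$,
and take $q\le p$ for $X$ as in (F4).

If $q\in H$, then $h=j^{-1}[H]$ is $\bar P$-generic over $L_\beta[g]$, and
$\dot y^h=\dot x^H$. Since $\beta$ is regular in $L$, we have
$L_\beta[g]=H_\beta^{L[g]}$, so $h$ is generic over all of $L[g]$. Thus $\dot x^H$ lies
in the small extension $L[g][h]$.
\done{capture}

The next lemma is due to Solovay \cite{So} and, in this generality, to Woodin
(cf.\ \cite{BB}).

\begin{lemma}\label{solovay}
Let $W$ be a Solovay model, $x\in W$ a real, and $\vec\gamma$ ordinals. Then
$L(\R^W)\models\varphi(x,\vec\gamma)$ iff $\Col(\omega,{<}\kappa)$ forces over $L[x]$
that $L(\R)\models\varphi(x,\vec\gamma)$. Consequently, each set of ordinals in $L(\R^W)$
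belongs to $L[x]$ for some real $x\in W$.
\end{lemma}

\pf Let $S$ consist of the pairs $(\alpha,g)\in W$ such that $\alpha<\kappa$ and $g$ is
$\Col(\omega,{<}\alpha)$-generic over $L[x]$, ordered by end extension. We claim that for
each real $y\in W$, each $(\alpha,g)\in S$ has extensions $(\alpha',g')$ with
$y\in L[x][g']$ and with $\alpha'<\kappa$ as large as we like.

Indeed, $(x,g,y)$ is coded by a real, so it lies in a small extension $L[k]\subset W$.
By (F1), $L[k]$ is a generic extension of $L[x][g]$ by some $Q$ of size $<\kappa$. Let
$\lambda<\kappa$ be any uncountable cardinal of $L[k]$ above $\alpha$ and $|Q|$. The
power set of $\lambda$ in $L[k]$ is countable in $W$, so some $k'\in W$ is
$\Col(\omega,\lambda)$-generic over $L[k]$. By (F2) in $L[x][g]$, the poset
$Q\times\Col(\omega,\lambda)$ is equivalent to the part of the Levy collapse with
coordinates in $[\alpha,\lambda]$. So $L[k][k']=L[x][g']$ for some extension
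$(\lambda+1,g')$ of $(\alpha,g)$. This proves the claim.

Force with $S$ over $W$, and let $G'$ be the union of the second coordinates in the
generic filter. By the $\kappa$-c.c., $G'$ is $\Col(\omega,{<}\kappa)$-generic over
$L[x]$, and each real of $L[x][G']$ appears at a bounded stage and hence lies in $W$.
By the claim, each real of $W$ lies in $L[x][G']$. So the two models have the same
$L(\R)$, and homogeneity gives the equivalence. The last assertion follows because every
element of $L(\R)$ is definable there from a real and ordinals.
\done{solovay}

\begin{thm}\label{embedding}
In $L[G]$ the embedding theorem holds for proper forcings.
\end{thm}

\pf By \ref{capture}, both $L[G]$ and its proper extensions are Solovay models. The
criterion in \ref{solovay} does not depend on $W$.
\done{embedding}

\begin{thm}\label{anticoding}
In $L[G]$ the anti coding theorem holds for proper forcings, and $V\ne L(\R)$.
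\end{thm}

\pf Write $V=L[G]$. Let $V[H]$ be a proper extension, and let $A\in V$ be a subset of an
ordinal $\lambda$. If $A\in L(\R^V)$, then by \ref{solovay} $A\in L[x]$ for a real
$x\in V$, so $A\in L(\R^{V[H]})$.

Conversely, let $A\in L(\R^{V[H]})$. By \ref{capture} and \ref{solovay}, $A=\tau^k$ for a
$Q$-name $\tau\in L$ and a $Q$-generic $k$ over $L$, where $|Q|<\kappa$ in $L$. In $L$,
call $\xi,\eta<\lambda$ equivalent if the same conditions force $\check\xi\in\tau$ and
$\check\eta\in\tau$, and list the classes as $(K_i:i<\mu)$. Then $\mu<\kappa$, and $A$ is a
union of classes. The set $\{i<\mu:K_i\subset A\}$ is a bounded subset of $\omega_1$ in
$V$, so it is coded by a real $y\in V$. Hence $A\in L[y]\subset L(\R^V)$.

Finally, $G$ is coded by a set of ordinals, and it lies in no $L[x]$ with $x\in\R^V$,
since $\kappa$ is inaccessible there. So $G\notin L(\R^V)$ by \ref{solovay}.
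\done{anticoding}

\section{The equiconsistency.}

We use the almost disjoint coding of \cite{JS,MS}. Applied to a set of reals instead of
a subset of $\omega_1$, it requires no preparation.

\begin{lemma}\label{coding}
For every function $\Phi\colon\HC\to\HC$ there is an inner model $W$ of $ZFC$ with the
following properties.

(a) $\Phi$ maps $\HC^W$ into $\HC^W$, and $\Phi\res\HC^W\in W$.

(b) Some c.c.c.\ poset adds a real $x$ with $W\subset L[x]$. If $\HC\subset W$, then all
reals of the extension lie in $L[x]$.
\end{lemma}

\pf As usual, a real is a code for $u$ if it describes a relation on a subset of
$\omega$ isomorphic to $\in$ on the transitive closure of $\{u\}$. This notion is absolute,
and an inner model $W$ of $ZFC$ contains a code for $u$ iff $u\in\HC^W$. For each code $r$,
say for $u$, choose a code $r^*$ for $\Phi(u)$. Put
$$Z=\{0^n1{}^\frown r:\ r\text{ is a code and }r^*(n)=1\}.$$
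Let $W=L[Z]$, the model constructed with $Z$ as a {\em predicate}. Since $Z\cap W\in W$, the
restriction of $r\mapsto r^*$ to the codes in $W$ belongs to $W$. This gives (a).

For (b), force with pairs $(s,F)$, where $s\subset2^{<\omega}$ and $F\subset Z$ are finite.
Let $(s',F')\le(s,F)$ iff $s\subset s'$, $F\subset F'$, and no element of $s'\setminus s$ is
an initial segment of a member of $F$. Conditions with the same $s$ are compatible, so the
poset is c.c.c. Let $x\subset2^{<\omega}$, viewed as a real, be the union of the first
coordinates in the generic filter. By density, for each real $r\in V$,
$$r\in Z\iff\text{only finitely many initial segments of $r$ lie in $x$}.$$
Let $Z'\in L[x]$ be the set of reals of $L[x]$ satisfying the right side. Then $Z$ and $Z'$
agree on $V\cap L[x]$. By induction on $\gamma$ we get
$L_\gamma[Z]=L_\gamma[Z']\subset V\cap L[x]$. So $W\subset L[x]$.

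A condition $(s,F)$ is in the generic filter iff $s\subset x$ and no element of
$x\setminus s$ is an initial segment of a member of $F$. (Such a condition is compatible with
every member of the filter.) So $L[x]$ can evaluate any nice name for a real that it contains.
By the c.c.c., each real of the extension has a nice name in $\HC^V$. This proves (b).
\done{coding}

\begin{defn}\label{witness}
Fix a well-ordering $\lhd$ of $\omega_1$. For $\omega\le\xi\le\omega_1$ let $\lhd_\xi$ be its
restriction to $\xi$, and let $\beta_\xi$ be the order type of $\lhd_\xi$. A {\em witness at
$\xi$} is a structure $\A=(\xi;\lhd_\xi,E,g)$, with $g\colon\xi\to\xi$, such that

(i) $(\xi;E)$ is a well-founded model of $ZFC^-+V=L$, and

(ii) for some $b$ which $(\xi;E)$ regards as a singular ordinal, $g$ is an isomorphism from
$(\xi;\lhd_\xi)$ onto $(\{i:i\,E\,b\};E)$.

\noindent
Let $T$ be the set of all witnesses at countable ordinals, ordered by $\prec$.
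\end{defn}

Apart from well-foundedness, (i) and (ii) are first order properties of $\A$. So if $\A$ is a
witness, $\eta$ is infinite and $\A\res\eta\prec\A$, then $\A\res\eta$ is a witness at $\eta$.
These restrictions are well-ordered by $\prec$, so $T$ is a tree.

\begin{lemma}\label{tree}
(a) If $\beta_\xi$ is singular in $L$, then $L[\lhd_\xi]$ contains a witness at $\xi$.

(b) If $\beta_{\omega_1}$ is regular in $L$, then $T$ has no uncountable chain.
\end{lemma}

\pf (a) By L\"owenheim--Skolem and condensation in $L$, there is $\gamma>\beta_\xi$ such that
$|L_\gamma|=|\beta_\xi|$ in $L$ and $L_\gamma\models$ ``$ZFC^-+\beta_\xi$ is singular.'' In
$L[\lhd_\xi]$ we have $|\beta_\xi|=|\xi|$, so there we can copy $L_\gamma$ onto $\xi$. Let $g$ be
the copy of the isomorphism from $(\xi;\lhd_\xi)$ onto $\beta_\xi$.

(b) The union of an uncountable chain has universe $\omega_1$ and is an elementary extension of
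each member. Its relation $E$ is well-founded, since any $\omega$-sequence lies in one member.
So the union is a witness at $\omega_1$. Its transitive collapse is a level of $L$ in which
$\beta_{\omega_1}$ is singular.
\done{tree}

\begin{thm}\label{lower}
Let $\kappa=\omega_1$, and suppose that $(*)_\kappa$ fails. Then for every set $A$ of ordinals,
some poset of the form $\sigma$-closed $*$ c.c.c.\ adds a real $x$ such that $L[x]$ contains $A$
and all reals of the extension.
\end{thm}

\pf Let $(\theta,a)$ be a counterexample to $(*)_\kappa$.

\medskip
{\em Step 1: collapsing.} Take a cardinal $\lambda\ge\theta,2^{\aleph_0}$ with $A\subset\lambda$,
and let $V_1$ be an extension by $\Col(\omega_1,\lambda)$. Work in $V_1$. Then $CH$ holds, and
$A\in L[B]$ for some $B\subset\omega_1$. Fix a bijection $e\colon\omega_1\to\theta$, and let
$\xi\lhd\eta$ iff $e(\xi)<e(\eta)$. Thus $\beta_{\omega_1}=\theta$.

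Write $L_\theta$ as the union of a continuous increasing chain $(X_\alpha:\alpha<\omega_1)$ of
countable elementary submodels containing $\kappa$ and $a$. There is a club $C\subset\omega_1$ of
infinite $\alpha$ with $X_\alpha\cap\kappa=\alpha$ and $X_\alpha\cap\theta=e[\alpha]$. For
$\alpha\in C$, the inverse of the transitive collapse of $X_\alpha$ is an elementary map
$L_{\beta_\alpha}\to L_\theta$. It sends its critical point $\alpha$ to $\kappa$ and has $a$ in its
range. But there is no $(\kappa,\theta,a)$-map in $V_1$. Hence
\begin{equation}\label{sing}
\beta_\alpha\text{ is singular in $L$ for every }\alpha\in C.
\end{equation}

{\em Step 2: specializing.} Let $T$ be the tree of \ref{witness}, as computed in $V_1$. By
\ref{tree}(b) and \ref{special}, there is a c.c.c.\ extension $V_2$ of $V_1$ with a function
$f\colon T\to\omega$ which is injective on chains. This poset has size at most $\aleph_1$, so $CH$
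holds in $V_2$.

\medskip
{\em Step 3: coding.} Work in $V_2$, and enumerate $\HC$ as $(u_\xi:\xi<\omega_1)$. Choose
$\Phi\colon\HC\to\HC$ such that $\Phi(\A)=f(\A)$ for $\A\in T$, and such that for $\xi<\omega_1$,
$$\Phi(\xi)=(\nu,\ \lhd_\nu,\ B\cap\nu,\ u_\xi),\quad\text{where }\nu=\min(C\setminus(\xi+1)).$$
Let $W$ be given by \ref{coding}, and put $\alpha=\omega_1^W$. By \ref{coding}(a), the sequence
$(\Phi(\xi):\xi<\alpha)$ belongs to $W$ and its entries lie in $\HC^W$. Therefore $C\cap\alpha$ is
unbounded in $\alpha$, and $W$ contains $\lhd_\alpha$, $B\cap\alpha$ and $(u_\xi:\xi<\alpha)$.

\medskip
{\em Claim.} $\alpha=\omega_1$.

\medskip
\pf Otherwise $\alpha\in C$. By (\ref{sing}) and \ref{tree}(a), there is a witness $\A$ at $\alpha$
with
$$\A\in L[\lhd_\alpha]\subset V_1\cap W.$$
By L\"owenheim--Skolem in $W$, the set $D\in W$ of infinite $\xi<\alpha$ with $\A\res\xi\prec\A$ is
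unbounded in $\alpha$. The structures $\A\res\xi$, $\xi\in D$, are witnesses in $V_1$, so they form a
chain in $T$. They also lie in $\HC^W$. By \ref{coding}(a), the map
$$\xi\mapsto\Phi(\A\res\xi)=f(\A\res\xi)\qquad(\xi\in D)$$
belongs to $W$. It is an injection from an unbounded subset of $\omega_1^W$ into $\omega$, which is
impossible.

\hfill$\square$ (Claim)

\medskip
So $B\in W$, whence $A\in W$, and $\HC^{V_2}\subset W$. The poset of \ref{coding}(b) now adds a real
as required. Steps 2 and 3 together form a c.c.c.\ poset in $V_1$.
\done{lower}

\begin{cor}\label{main}
Over $ZFC$, these four assertions have the same consistency strength.

(1) $L(\R)$ is absolute under proper forcings.

(2) The embedding theorem holds for proper forcings.

(3) $V\ne L(\R)$, and the anti coding theorem holds for proper forcings.

(4) A remarkable cardinal exists.

\noindent
In fact, each of (1), (2), (3) implies that $\omega_1^V$ is remarkable in $L$, even if it is assumed
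only for posets of the form $\sigma$-closed $*$ c.c.c.
\end{cor}

\pf Given (4), we get a model of (2) and (3) from \ref{rem-star}, \ref{embedding} and
\ref{anticoding}. Clearly (2) implies (1). By \ref{star-rem}, it remains to refute (1) and (3) under
the assumption that $(*)_{\omega_1}$ fails.

Let $\Psi$ be the sentence ``$\R\subset L[x]$ for some real $x$,'' which holds iff it holds in $L(\R)$.
By \ref{lower}, some $\sigma$-closed $*$ c.c.c.\ poset forces $\Psi$. Adding $\omega_1$ Cohen reals is
c.c.c.\ and forces $\neg\Psi$, since each real depends on only countably many coordinates. One of these
two extensions disagrees with $V$ about $\Psi$, so (1) fails.

If $V\ne L(\R)$, then some set $A$ of ordinals is not in $L(\R)$, because every set is coded by a set of
ordinals. The poset of \ref{lower} forces $A\in L[x]\subset L(\R)$. So (3) fails as well.
\done{main}

\end{document}
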